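\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{\ref{thm:main}. Theorem}
\newtheorem*{introB}{\ref{prop:quillen}. Proposition}
\newtheorem*{introC}{\ref{prop:cartesian}. Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rec}[thm]{Recall}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gC}{\mathfrak{C}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\SSet}{\mathcal{S}\mathsf{Set}}
\newcommand{\QCat}{\mathcal{Q}\mathsf{Cat}}
\newcommand{\Map}{\operatorname{Map}}
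\newcommand{\id}{\mathrm{id}}
\newcommand{\oplax}{\operatorname{colim}^{\mathrm{oplax}}}
\newcommand{\inc}{\hookrightarrow}

\title{Oplax colimits and reflective fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riehl and Verity proved that any pullback of a cocartesian fibration of
quasi-categories is the oplax colimit of the corresponding restriction of its
straightening. We give a short proof of their theorem. Over a simplex, the
operation of adjoining a vertex to a subset of $[n]$ deforms the oplax colimit
into its fibers. This deformation extends to a fibrant replacement, where it
shows that the comparison map is fully faithful. No explicit quasi-categorical
model of the colimit is needed. The same method shows that pullback along a
cocartesian fibration is left Quillen and that pushforward preserves cartesian
fibrations.
\end{abstract}

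\maketitle
\tableofcontents

\section{Introduction}

A cocartesian fibration $p\colon E\to B$ of 1-categories can be rebuilt from its
fibers and the transport functors between them: $E$ is the oplax colimit of the
pseudofunctor that these define. The reason is that an arrow $x\to y$ over $f$
amounts to an arrow $f_!x\to y$ in the fiber containing $y$. When $B$ is the
ordinal $[n]$, this says that the fiber over $k$ is a reflective subcategory of
the part of $E$ lying over $\{0,\ldots,k\}$. We will show that the same
observation suffices for quasi-categories.

For a cocartesian fibration $p\colon E\to B$ of quasi-categories, the
\emph{comprehension construction} of Riehl and Verity \cite{RVcomp} provides a
homotopy coherent diagram $c_p\colon\gC B\to\QCat$ of fibers, together with a lax
cocone under it with nadir $E$. The first main theorem of their paper
\cite{RV} is the following.

\begin{introA}
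For every map of simplicial sets $b\colon X\to B$, the natural map over $E$
\[
\gamma_b\colon \oplax(c_p\circ\gC b)\longrightarrow X\times_B E
\]
induced by the comprehension cocone is a weak equivalence in the Joyal model
structure.
\end{introA}

The result has several precursors. For strictly commuting diagrams indexed by
$[n]$, Lurie proved an analogue in which the colimit is the \emph{mapping
simplex} \cite[3.2.2.7]{HTT}. This is extended to diagrams indexed by any
1-category in \cite[Tag 037Q]{Kerodon}, building on a comparison between mapping
cylinders and fibrations over $\Delta^1$ \cite[Tag 024N]{Kerodon}. Gepner,
Haugseng, and Nikolaus \cite{GHN} identified $E$ with an $\infty$-categorical
oplax colimit, using the mapping simplex, free fibrations, and the straightening
equivalence.

The obstacle is that the oplax colimit, formed in simplicial sets, need not be a
quasi-category. Riehl and Verity overcome it by building an explicit
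quasi-category, a \emph{collage}, to replace a mapping cylinder. They show that
the collage is cocartesian over $\Delta^1$, exhibit it as an inner anodyne
extension of the cylinder by a cell-by-cell filtration, and apply the fiberwise
criterion for equivalences of cocartesian fibrations. They then reach $\Delta^n$
by an induction on flexible weights, and a general $X$ by a Reedy argument.

We keep their reduction to simplices, in the form of a skeletal induction, and
replace the rest by one lemma. Over $\Delta^n$ the weights are nerves of posets
of subsets $S\subseteq[n]$. The inclusions
\[
S\subseteq S\cup\{k\}
\]
define a homotopy that pushes the part of the colimit over $\{0,\ldots,k\}$ into
the fiber over $k$.\footnote{For $k=n$, this homotopy runs along the cylinder
coordinate in the inductive description of the weights in \cite{RV}.} Such a
homotopy extends to \emph{any} inner anodyne fibrant replacement, so we never need
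to know what the replacement looks like. There it exhibits each mapping space as
a retract of a mapping space in a fiber, and full faithfulness of $\gamma_b$
follows from a single diagram. This last step is adapted from the usual
recognition principle for reflective subcategories; compare
\cite[5.2.7.4]{HTT}. None of the comparison theorems above is used, not even
over $\Delta^1$.\footnote{Sattler and W\"arn \cite{SW} compute mapping spaces of
directed cylinders model-independently by another method, starting from descent
for left fibrations.}

Riehl and Verity apply their theorem to recover two results of Lurie on the
pushforward $\Pi_p$, the right adjoint to the pullback functor $p^*$. Their route
passes through 2-complicial sets. Here both follow from the same kind of
deformation. Write $\tilde p^*$ for the functor $b\mapsto\oplax(c_p\circ\gC b)$.

\begin{introB}
The functors $p^*,\tilde p^*\colon\sSet_{/B}\to\sSet_{/E}$ are left Quillen for
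the sliced Joyal model structures.
\end{introB}

\begin{introC}
The functor $\Pi_p$ preserves cartesian fibrations and the cartesian functors
between them.
\end{introC}

Other proofs that $p^*$ preserves weak equivalences without appeal to the
straightening equivalence appear in \cite[Tag 025H]{Kerodon} and
\cite[4.7]{Nguyen}. We do not revisit the monadicity and reflection theorems of
\cite{RV}.

In \S\ref{sec:background} we list the standard facts we use and recall the
definitions needed to state Theorem \ref{thm:main}. Its proof occupies
\S\ref{sec:pullback}. The results on pushforward are proved in
\S\ref{sec:pushforward}.

\section{Background}\label{sec:background}

In \S\ref{ssec:qcat} we collect basic facts about quasi-categories. We define
oplax colimits in \S\ref{ssec:oplax} and describe the comprehension cocone in
\S\ref{ssec:comprehension}.

\subsection{Quasi-categories and cocartesian edges}\label{ssec:qcat}

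Throughout, \emph{weak equivalence} refers to the Joyal model structure.

\begin{rec}[the Joyal model structure]\label{rec:joyal}
The cofibrations are the monomorphisms and the fibrant objects are the
quasi-categories. A map between quasi-categories is a fibration just when it has
the right lifting property against the inner horn inclusions and against
$\Delta^0\inc\mathbb I$, where $\mathbb I$ is the nerve of the free isomorphism
\cite[3.6.1]{Cisinski}. Since all objects are cofibrant, weak equivalences are
stable under coproducts, pushouts of spans in which one leg is a monomorphism,
and colimits of sequences of monomorphisms.

Inner anodyne maps are weak equivalences and are bijective on vertices. Every
simplicial set admits an inner anodyne map to a quasi-category. The
pushout-product of an inner anodyne map with a monomorphism is inner anodyne
\cite[2.3.2.4]{HTT}.
\end{rec}

\begin{rec}[mapping spaces]\label{rec:mapping}
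A functor between quasi-categories is a weak equivalence if and only if it is
essentially surjective and induces homotopy equivalences on all mapping spaces
\cite[3.9.7]{Cisinski}. Up to homotopy, an edge $\chi$ acts on mapping spaces by
precomposition $\chi^*$ and postcomposition $\chi_*$, and functors respect these
actions. A natural transformation $\eta\colon\id\Rightarrow r$ satisfies
$\eta_x^*\circ r\simeq(\eta_y)_*$ as maps $\Map(x,y)\to\Map(x,ry)$.
\end{rec}

\begin{rec}[cocartesian edges]\label{rec:cocart}
Let $p\colon E\to B$ be an inner fibration. An edge $\chi\colon x\to x'$ of $E$
is \emph{$p$-cocartesian} if every lifting problem of $\Lambda^m_0\inc\Delta^m$
against $p$ with $m\geq2$ and initial edge $\chi$ has a solution. Thus an edge in
a pullback of $p$ is cocartesian whenever its image in $E$ is. A
\emph{cocartesian fibration} of quasi-categories is a fibration for which each
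edge $px\to c$ has a cocartesian lift with source $x$. Cartesian edges and
fibrations are defined dually.

When $B$ is a quasi-category, an edge over an isomorphism is cocartesian if and
only if it is an isomorphism \cite[2.4.1.5]{HTT}. When $B=\Delta^n$, the mapping
space criterion \cite[2.4.4.3]{HTT} says that $\chi$ is cocartesian if and only
if
\[
\chi^*\colon\Map_E(x',y)\longrightarrow\Map_E(x,y)
\]
is a homotopy equivalence for every $y$ with $px'\leq py$.
\end{rec}

\subsection{Lax cocones and oplax colimits}\label{ssec:oplax}

Write $\SSet$ for the simplicially enriched category of simplicial sets, $\QCat$
for its full subcategory of quasi-categories, and $\gC$ for the left adjoint of
the homotopy coherent nerve $N$. The hom $\gC\Delta^n(i,j)$ is the nerve of the
poset of subsets of $[n]$ with minimum $i$ and maximum $j$, ordered by inclusion.
Composition is given by union, and simplicial operators act by direct image.

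\begin{defn}[oplax colimits]\label{defn:oplax}
Let $D\colon\gC X\to\SSet$ be a simplicial functor and let $\top$ be the cone
point of $X\star\Delta^0$. A \emph{lax cocone} under $D$ with \emph{nadir} $Z$ is
an extension of $D$ to $\gC[X\star\Delta^0]$ that sends $\top$ to $Z$.
Equivalently, it is a family of maps $L_X(x)\times D_x\to Z$ compatible with the
actions of $\gC X$, where $L_X(x)=\gC[X\star\Delta^0](x,\top)$. The \emph{oplax
colimit} is the nadir of the universal lax cocone:
\[
\oplax D=\int^{x\in\gC X}L_X(x)\times D_x.
\]
\end{defn}

A lax cocone $\ell$ can be restricted along a map $X'\to X$ and composed with a
map $Z\to Z'$. Its restriction to a vertex $x$ is a map $\ell_x\colon D_x\to Z$.
Its restriction to an edge $f\colon x\to y$ includes a homotopy
$\ell_f\colon\Delta^1\times D_x\to Z$ from $\ell_x$ to $\ell_y\circ D_f$. By the
\emph{components} of a homotopy we mean its restrictions to the edges
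$\Delta^1\times\{e\}$, for $e$ a vertex.

\begin{ex}[the weight for a simplex]\label{ex:simplex}
Deleting $\top$ from each subset identifies $L_{\Delta^n}(i)$ with the nerve
$P_i$ of the poset
\[
\{S\subseteq[n]\mid \min S=i\},
\]
on which $\gC\Delta^n$ acts by union. The maps $\max\colon P_i\to\Delta^n$ are
invariant under this action and natural in $[n]$. So any diagram
$D\colon\gC X\to\SSet$ has a \emph{canonical cocone} $\kappa^X$ with nadir $X$.
Its restriction to a simplex $\sigma\colon\Delta^n\to X$ consists of the maps
\[
P_i\times D_{\sigma(i)}\longrightarrow P_i\xrightarrow{\ \max\ }\Delta^n
\xrightarrow{\ \sigma\ }X.
\]
\end{ex}

\subsection{Comprehension cocones}\label{ssec:comprehension}

We need only the defining properties of the cocone in the theorem.

\begin{defn}[comprehension cocones]\label{defn:comprehension}
Let $p\colon E\to B$ be an inner fibration. A \emph{comprehension cocone} for $p$
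is a lax cocone $\ell$ with nadir $E$, under some diagram
$D\colon\gC B\to\SSet$, such that:
\begin{enumerate}
\item\label{itm:over} the composite of $\ell$ with $p$ is the canonical cocone
$\kappa^B$;
\item\label{itm:vertex} for each vertex $x$ of $B$, the map $\ell_x$ is a weak
equivalence from $D_x$ to the fiber $E_x$;
\item\label{itm:edge} for each edge $f$ of $B$, the components of $\ell_f$ are
$p$-cocartesian.
\end{enumerate}
\end{defn}

For a cocartesian fibration of quasi-categories, the cocone under $D=c_p$ that is
constructed in \cite{RVcomp} and used in \cite{RV} is by definition a
``cocartesian cocone'' over the canonical one. This means that \ref{itm:over}
holds, that \ref{itm:vertex} holds with isomorphisms $D_x\cong E_x$, and that
\ref{itm:edge} holds for non-degenerate $f$. For degenerate $f$ the components of
$\ell_f$ are identities, so \ref{itm:edge} is automatic. Thus their cocone
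satisfies Definition \ref{defn:comprehension}.

\section{Pullbacks as oplax colimits}\label{sec:pullback}

In \S\ref{ssec:comparison} we define the comparison map and show that its domain
is compatible with cell attachments. In \S\ref{ssec:criterion} we give a
criterion for a map over $\Delta^n$ to be a weak equivalence, which we verify for
the comparison map in \S\ref{ssec:proof}.

\subsection{The comparison map}\label{ssec:comparison}

\begin{ntn}
Fix an inner fibration $p\colon E\to B$ and a comprehension cocone $\ell$ under a
diagram $D$. For $b\colon X\to B$ write
\[
E_b=X\times_BE\qquad\text{and}\qquad\tilde E_b=\oplax(D\circ\gC b).
\]
The restriction of $\ell$ along $b$ induces a map $\tilde E_b\to E$, and
$\kappa^X$ induces a map $\tilde E_b\to X$. These agree over $B$ by
\ref{defn:comprehension}\ref{itm:over}, so they define a map
$\gamma_b\colon\tilde E_b\to E_b$ over $E$. Restriction of cocones makes
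$b\mapsto\tilde E_b$ a functor $\tilde p^*\colon\sSet_{/B}\to\sSet_{/E}$ and makes
$\gamma\colon\tilde p^*\Rightarrow p^*$ a natural transformation.
\end{ntn}

\begin{thm}\label{thm:main}
For every $b\colon X\to B$, the map $\gamma_b\colon\tilde E_b\to E_b$ is a weak
equivalence.
\end{thm}

The functor $p^*$ preserves colimits and monomorphisms. We first check the same
for $\tilde p^*$.

\begin{lem}\label{lem:cells}
The functor $\tilde p^*$ preserves colimits and monomorphisms.
\end{lem}

\begin{proof}
Transposing across $\gC\dashv N$ and the join--slice adjunction, maps
$\tilde E_b\to Z$ correspond to lifts of $X\to B\to N\SSet$ along
$(N\SSet)_{/Z}\to N\SSet$. As a functor of $b$, the set of such lifts carries
colimits to limits. Hence $\tilde p^*$ preserves colimits.

For monomorphisms it now suffices to consider $\partial\Delta^n\inc\Delta^n$,
over some $b\colon\Delta^n\to B$. Since
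$\partial\Delta^{n+1}=\Delta^n\cup(\partial\Delta^n\star\Delta^0)$, extending a
cocone from $\partial\Delta^n$ to $\Delta^n$ means extending a simplicial functor
from $\gC\partial\Delta^{n+1}$ to $\gC\Delta^{n+1}$. These simplicial categories
differ only in the hom from the first object to the last, where the inclusion is
that of the boundary $\partial\square^n$ of the cube $\square^n=(\Delta^1)^n$. So
$\tilde p^*(\partial\Delta^n\inc\Delta^n)$ is a pushout of the monomorphism
$\partial\square^n\times D_{b(0)}\inc\square^n\times D_{b(0)}$.
\end{proof}

\subsection{A criterion for weak equivalences over a simplex}
\label{ssec:criterion}

For a simplicial set $Y$ over $\Delta^n$, write $Y_k$ for the fiber over $k$ and
$Y_{\leq k}$ for the part over $\{0,\ldots,k\}$. If $Y$ is a quasi-category, these
are full sub-quasi-categories. The following well-known observation says that
fibrant replacement is compatible with both restrictions.

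\begin{lem}\label{lem:interval}
If $M\to K$ is an inner anodyne map over $\Delta^n$, then so are $M_k\to K_k$ and
$M_{\leq k}\to K_{\leq k}$.
\end{lem}

\begin{proof}
Pullback preserves colimits, so we need only consider an inner horn
$\Lambda^m_s\inc\Delta^m$ over $\Delta^n$. The vertices over $k$, or over
$\{0,\ldots,k\}$, form an interval $J\subseteq[m]$. If $J=[m]$, the restricted map
is the same horn inclusion. Otherwise $J$ omits $0$ or $m$, so
$\Delta^J\subseteq\Lambda^m_s$ and the restricted map is an identity.
\end{proof}

\begin{lem}[deformation criterion]\label{lem:criterion}
Let $Y\to\Delta^n$ be an inner fibration and let $\gamma\colon M\to Y$ be a map of
simplicial sets. Suppose that for each $k\in[n]$:
\begin{enumerate}
\item\label{itm:fiber} $\gamma$ restricts to a weak equivalence $M_k\to Y_k$;
\item\label{itm:homotopy} there is a homotopy
$h\colon\Delta^1\times M_{\leq k}\to M_{\leq k}$, from the identity to a map with
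image in $M_k$, whose components are carried by $\gamma$ to cocartesian edges.
\end{enumerate}
Then $\gamma$ is a weak equivalence.
\end{lem}

\begin{proof}
Choose an inner anodyne map $M\inc K$ to a quasi-category. Since $Y$ is a
quasi-category, $\gamma$ extends to $g\colon K\to Y$, and it suffices to show that
$g$ is an equivalence. By \ref{itm:fiber} and Lemma \ref{lem:interval}, each
$K_k\to Y_k$ is an equivalence. In particular $g$ is essentially surjective. It
remains to show that $\Map_K(x,y)\to\Map_Y(gx,gy)$ is a homotopy equivalence for
all $x$ and $y$. Say $y\in K_k$. We may assume $x\in K_{\leq k}$, as otherwise
both spaces are empty.

By Lemma \ref{lem:interval} and \ref{rec:joyal}, the inclusion
\[
\Delta^1\times M_{\leq k}\ \cup\ \{0\}\times K_{\leq k}\ \inc\
\Delta^1\times K_{\leq k}
\]
is inner anodyne. So $h$ extends to a natural transformation
$\eta\colon\id\Rightarrow r$ of endofunctors of $K_{\leq k}$. As $K$ and $M$ have
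the same vertices, $\eta$ and $h$ have the same components. Thus $rx$ and $ry$ lie
in $K_k$, and $g\eta_x$ and $g\eta_y$ are cocartesian. The edge $g\eta_y$ lies in
the fiber $Y_k$, so it is invertible. Since $K_k\to Y_k$ is an equivalence,
$\eta_y$ is invertible too.

Now consider the homotopy commutative diagram
\[
\begin{tikzcd}[column sep=large]
\Map_K(x,y)\arrow[r,"r"] &
\Map_K(rx,ry)\arrow[r,"\eta_x^*"]\arrow[d,"g"',"\simeq"] &
\Map_K(x,ry)\arrow[d,"g"]\\
& \Map_Y(grx,gry)\arrow[r,"(g\eta_x)^*"',"\simeq"] & \Map_Y(gx,gry).
\end{tikzcd}
\]
The left vertical is an equivalence because $rx,ry\in K_k$, and the bottom map is
one because $g\eta_x$ is cocartesian. So $\eta_x^*$ has a left homotopy inverse.
The top composite is $(\eta_y)_*$ by naturality, and this is an equivalence, so
$\eta_x^*$ also has a right homotopy inverse. Hence $\eta_x^*$ is an equivalence,
and therefore so is the right vertical. Since $y\cong ry$, we are done.
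\end{proof}

\subsection{Proof of the comparison theorem}\label{ssec:proof}

\begin{prop}\label{prop:simplex}
For every $b\colon\Delta^n\to B$, the map $\gamma_b$ is a weak equivalence.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:criterion} with $Y=E_b$ and $M=\tilde E_b$. By Example
\ref{ex:simplex}, $M=\int^iP_i\times D_{b(i)}$, and $M\to\Delta^n$ is induced by
the maps $\max\colon P_i\to\Delta^n$. Write $[S,e]$ for the class of a simplex
$(S,e)$ in the coend. Since pullback preserves colimits,
\[
M_k=\int^i(P_i)_k\times D_{b(i)}\qquad\text{and}\qquad
M_{\leq k}=\int^i(P_i)_{\leq k}\times D_{b(i)}.
\]

The weight $i\mapsto(P_i)_k$ consists of the subsets with minimum $i$ and maximum
$k$, so it is the representable $\gC\Delta^n(-,k)$. By the Yoneda lemma,
$e\mapsto[\{k\},e]$ is an isomorphism $D_{b(k)}\cong M_k$. It identifies
$M_k\to Y_k$ with $\ell_{b(k)}$, which is a weak equivalence by
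\ref{defn:comprehension}\ref{itm:vertex}. This verifies \ref{itm:fiber}.

The inclusions $S\subseteq S\cup\{k\}$ define a homotopy on each $(P_i)_{\leq k}$
from the identity to a map into $(P_i)_k$. These homotopies commute with the
action of $\gC\Delta^n$, which is also given by union, so they induce a homotopy
$h$ on $M_{\leq k}$ from the identity to a map into $M_k$. By the previous
paragraph, each vertex of $M_{\leq k}$ has the form $[\{i\},e]$ with $i\leq k$.
The component of $h$ at this vertex is the edge $[\{i\}\subseteq\{i,k\},e]$. Its
image in $E$ is the component at $e$ of $\ell_f$, where $f$ is the image under $b$
of the edge $i\to k$. This is cocartesian by
\ref{defn:comprehension}\ref{itm:edge}, which verifies \ref{itm:homotopy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $X$ has finite dimension $n$, and argue by induction from the
trivial case $X=\emptyset$. We may write $X$ as a pushout of
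\[
\operatorname{sk}_{n-1}X\longleftarrow\coprod\partial\Delta^n\inc\coprod\Delta^n.
\]
The map $\gamma$ is a weak equivalence at the first two terms by induction. It is
one at the third by Proposition \ref{prop:simplex}, since both functors preserve
coproducts. Both also preserve pushouts and monomorphisms by Lemma
\ref{lem:cells}, so $\gamma_b$ is a weak equivalence by \ref{rec:joyal}. A general
$X$ is the colimit of the sequence of inclusions of its skeleta, and Lemma
\ref{lem:cells} and \ref{rec:joyal} apply once more.
\end{proof}

The case $b=\id_B$ describes the whole of $E$.

\begin{cor}
If $p\colon E\to B$ is a cocartesian fibration of quasi-categories, the
comprehension cocone induces a weak equivalence $\oplax c_p\to E$. \qed
\end{cor}

\section{Exponentiability}\label{sec:pushforward}

In this section $p\colon E\to B$ is a cocartesian fibration of quasi-categories,
equipped with a comprehension cocone. We treat inner horns in
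\S\ref{ssec:quillen} and right outer horns in \S\ref{ssec:cartesian}. Nothing here
is needed for Theorem \ref{thm:main}.

\subsection{Pullback is left Quillen}\label{ssec:quillen}

\begin{ntn}\label{ntn:deformation}
Given $b\colon\Delta^n\to B$, put $Y=E_b$ and write $Y|_\Lambda$ for the part of
$Y$ over a simplicial subset $\Lambda\subseteq\Delta^n$. Cocartesian fibrations
are stable under exponentiation, with cocartesian edges detected componentwise
\cite[3.1.2.1]{HTT}. So for each $k\in[n]$ the homotopy $i\leq\max(i,k)$ on
$\Delta^n$ lifts to a homotopy
\[
h^k\colon\Delta^1\times Y\longrightarrow Y
\]
that starts at the identity and has cocartesian components.

A face $\Delta^J$ lies in $\Lambda^n_k$ just when $J\cup\{k\}\neq[n]$, and the
homotopy on $\Delta^n$ carries $\Delta^1\times\Delta^J$ into
$\Delta^{J\cup\{k\}}$. Hence $h^k$ restricts to a homotopy on $Y|_{\Lambda^n_k}$.
\end{ntn}

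\begin{lem}\label{lem:horn}
For $0<k<n$, the inclusion $Y|_{\Lambda^n_k}\inc Y$ is a weak equivalence.
\end{lem}

\begin{proof}
Regard $Y$ as lying over $\Delta^1$, via the map $\Delta^n\to\Delta^1$ with fibers
$\{0,\ldots,k-1\}$ and $\{k,\ldots,n\}$, and apply Lemma \ref{lem:criterion}. Both
of these faces lie in $\Lambda^n_k$, so the inclusion is the identity on fibers.
For the vertex $0$ take the constant homotopy, and for the vertex $1$ take $h^k$.
Each component of $h^k$ is either invertible, or cocartesian over $\Delta^n$ with
target over $k$. In both cases it is cocartesian over $\Delta^1$ by the criterion
in \ref{rec:cocart}.
\end{proof}

\begin{prop}\label{prop:quillen}
The functors $p^*,\tilde p^*\colon\sSet_{/B}\to\sSet_{/E}$ are left Quillen for
the sliced Joyal model structures.
\end{prop}

\begin{proof}
An adjunction is Quillen if the left adjoint preserves cofibrations and the right
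adjoint preserves fibrations between fibrant objects \cite[7.15]{JT}. The functor
$p^*$ preserves monomorphisms. It carries inner horn inclusions to weak
equivalences by Lemma \ref{lem:horn}. It does the same for
$\Delta^0\inc\mathbb I$, because a weak equivalence between fibrant objects pulls
back along a fibration to a weak equivalence. So $\Pi_p$ carries fibrations to
maps with the right lifting property against these inclusions. By
\ref{rec:joyal}, it therefore preserves fibrant objects and the fibrations between
them, and $p^*$ is left Quillen.

As all objects are cofibrant, $p^*$ preserves all weak equivalences, and by
Theorem \ref{thm:main} so does $\tilde p^*$. By Lemma \ref{lem:cells},
$\tilde p^*$ preserves monomorphisms and colimits. Its domain is a presheaf
category, so it has a right adjoint and is left Quillen.
\end{proof}

\subsection{Pushforward of cartesian fibrations}\label{ssec:cartesian}

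For right outer horns we use a familiar deformation retract argument, of the kind
used to show that cocartesian fibrations are smooth; compare
\cite[4.1.2.15]{HTT}. It requires two further standard facts about an inner
fibration $q\colon F\to E$.
\begin{enumerate}[label=(\alph*)]
\item\label{itm:prism} For $m\geq1$, a lifting problem of
$\Delta^1\times\partial\Delta^m\cup\{1\}\times\Delta^m\inc\Delta^1\times\Delta^m$
against $q$ has a solution if $\Delta^1\times\{m\}$ is sent to a $q$-cartesian
edge \cite[2.4.1.8]{HTT}.
\item\label{itm:cancel} If $\psi$ is $q$-cartesian, then $\chi$ is $q$-cartesian
if and only if a composite $\psi\circ\chi$ is \cite[2.4.1.7]{HTT}.
\end{enumerate}

\begin{prop}\label{prop:cartesian}
If $q\colon F\to E$ is a cartesian fibration, then so is $\Pi_pF\to B$. Moreover,
$\Pi_p$ carries cartesian functors over $E$ to cartesian functors over $B$.
\end{prop}

\begin{proof}
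By Proposition \ref{prop:quillen}, $\Pi_pF\to B$ is a fibration. An edge of
$\Pi_pF$ over $\beta\colon\Delta^1\to B$ is a map $E_\beta\to F$ over $E$. Call it
\emph{special} if it carries the cocartesian lifts of $0\to1$ to $q$-cartesian
edges. Consider a lifting problem of $\Lambda^n_n\inc\Delta^n$ against
$\Pi_pF\to B$, in which the last edge is assumed special if $n\geq2$. We will find
a solution, which is special if $n=1$.

In the notation of \ref{ntn:deformation}, put $A=Y|_{\Lambda^n_n}$ and $h=h^n$.
The problem is to extend a map $f\colon A\to F$ over $E$ to $Y$. Since $h$ carries
$\Delta^1\times A\cup\{1\}\times Y$ into $A$, the composite $fh$ is defined on this
subset. It suffices to extend $fh$ to a lift $G\colon\Delta^1\times Y\to F$ of
$\Delta^1\times Y\xrightarrow{h}Y\to E$, for then its restriction $G_0$ to
$\{0\}\times Y$ is a solution.

We construct $G$ over the non-degenerate simplices of $Y$ outside $A$, in order of
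dimension. Vertices occur only when $n=1$, and for these we choose $q$-cartesian
lifts. For a simplex of positive dimension, \ref{itm:prism} applies provided that
the component $G_y$ at its last vertex $y$ is $q$-cartesian. As the simplex is not
in $A$, the vertex $y$ lies over $n$ or $n-1$. If it lies over $n$, then $h_y$ is
invertible in $Y_n\subseteq A$, so $G_y=fh_y$ is invertible. If it lies over
$n-1$, then $G_y$ is cartesian by our choice when $n=1$, and because the last edge
is special when $n\geq2$.

Now let $n=1$, let $\chi\colon x\to y$ be a cocartesian lift of $0\to1$, and write
$r$ for the end of $h$. From $r\chi\circ h_x\simeq h_y\circ\chi$ and the dual of
\ref{itm:cancel}, the edge $r\chi$ is cocartesian, and so invertible in $Y_1$.
Then $G_y\circ G_0\chi\simeq f(r\chi)\circ G_x$ and \ref{itm:cancel} show that
$G_0\chi$ is $q$-cartesian. Thus $G_0$ is special.

We have shown that special edges are cartesian and that every edge of $B$ has a
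special lift with prescribed target. So $\Pi_pF\to B$ is a cartesian fibration.
The pushforward of a cartesian functor preserves special edges. Since cartesian
lifts are unique up to isomorphism, it preserves all cartesian edges.
\end{proof}

\begin{rmk}
Both $p^*$ and $\Pi_p$ thus restrict to the categories of cartesian fibrations and
cartesian functors. It is further asserted in \cite{RV} that the adjunction
between them restricts, but transposition need not preserve cartesian functors.
Take $p\colon\Delta^1\to\Delta^0$ and let $q\colon\Delta^1\times\Delta^1\to\Delta^1$
be a projection. The diagonal section of $q$ is not a cartesian functor, whereas
its transpose, like every functor over $\Delta^0$, is one. This has no bearing on
Theorem \ref{thm:main}.
\end{rmk}

\end{document}
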